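\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Sw}{\'Swi\k{a}tkowski}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomological rigidity of graph braid groups]{On cohomological rigidity for graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, once the number of strands is large, the cohomology ring of a graph braid group determines the graph. This holds over any field, for all finite connected simple graphs without vertices of degree two, and for a large class of graphs with loops and multiple edges. The proof has three steps and uses no presentation of the ring. First, we show that a vanishing cup product forces a rank inequality on certain families of tori. Second, we show that classes of low degree which generate small ideals come, up to a controlled error, from particles trapped on edges. Third, we deduce that an isomorphism of cohomology rings induces an isomorphism of line graphs. We end with examples showing that four or five strands, which are enough for trees, are not enough in general.
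\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite connected graph, and let $U\mathcal{C}^n\Gamma$ be the space of unordered configurations of $n$ distinct points on $\Gamma$. Its fundamental group is the \emph{graph braid group} $B_n\Gamma$. The space is aspherical \cite{Abrams,Ghrist,Swiatkowski}, so the space and the group have the same cohomology ring.

How much of $\Gamma$ does this ring remember? The Betti numbers are certainly not enough, since for a tree they depend only on the degrees of the vertices \cite{Ramos}. Sabalka \cite{Sabalka} showed that cup products make up the difference for trees when $n=4$ or $5$. Building on \cite{FarleySabalka}, he identified the mod $2$ cohomology as an exterior face algebra. He then recovered the defining simplicial complex by a theorem of Gubeladze \cite{Gubeladze}, and read the tree off that complex. He conjectured that $B_nT$ determines the tree $T$ for every $n\geq4$.

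Later work has stayed close to trees. Gonz\'alez and Hoekstra-Mendoza \cite{GonzalezHoekstra} described cup products for all trees, and Hoekstra-Mendoza \cite{Hoekstra} returned to the problem of recovering a tree from the ring. In \cite{AnGeneration}, An announces a preprint on cohomological rigidity for \emph{bunches of grapes}, which are trees with loops attached. There is a reason for this limit. For $n\geq5$, bunches of grapes are the only graphs whose cohomology is generated in degree one \cite{AnGeneration}, so no other graph can give an exterior face algebra. For general graphs no presentation of the ring is known, and the homology has torsion of every order \cite{AnTorsion}.

In this paper we prove rigidity without computing the ring. We suppress all vertices of degree two, and call a vertex \emph{essential} if it has degree at least three. A graph is \emph{thick} if each essential vertex carries a loop, or is adjacent to a vertex of degree one, or is adjacent to three other essential vertices. Every simple graph without vertices of degree two is thick. So the class includes trees, bunches of grapes and $3$-connected simple graphs, and it is closed under adding loops and parallel edges at essential vertices.

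\begin{theoremA}[cf.\ Theorem \ref{thm:rigidity}; Cohomological Rigidity]
Let $\Gamma$ be a thick graph and let $\F$ be a field. There is an integer $N$ with the following property. For every $n\geq N$ and every thick graph $\Gamma'$, the graded algebras $H^*(B_n\Gamma;\F)$ and $H^*(B_n\Gamma';\F)$ are isomorphic if and only if $\Gamma$ and $\Gamma'$ are homeomorphic.
\end{theoremA}

It follows that the integral cohomology ring, the group $B_n\Gamma$, and the homotopy type of $U\mathcal{C}^n\Gamma$ each determine $\Gamma$ in the same range. In particular, Sabalka's conjecture holds for each tree for all but finitely many $n$. We do not estimate $N$, and we do not obtain that conjecture for all $n\geq4$. Some largeness assumption in Theorem A is unavoidable:

\begin{theoremB}[cf.\ Theorem \ref{thm:few}; Too Few Strands]
There are two non-homeomorphic simple graphs, without vertices of degree two, whose braid groups have isomorphic cohomology algebras over every field for all $n\leq5$. Moreover, for every $n\geq2$ there are two non-homeomorphic thick graphs whose $n$-strand braid groups are isomorphic.
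\end{theoremB}

The proof of Theorem A starts from a simple observation. Suppose a cohomology class is supported on configurations in which nearly all particles are trapped on one edge. Then few particles are free to move elsewhere, so the class generates an ideal whose dimension is bounded independently of $n$. This property is visible in the abstract ring. We prove an approximate converse in degrees one and two, and conclude that a ring isomorphism has to match up the edges of the two graphs. A rank inequality, the Isolation Lemma, then shows that this matching preserves incidence, and Whitney's theorem on line graphs finishes the proof.

The idea of studying a class through the particles it leaves free comes from \cite[Section 6]{Sabalka}, where it is applied to extremal vertices of trees. The module structure on homology, the star classes, and their detection by extracting coefficients are due to An, Drummond-Cole and Knudsen \cite{ADK1,ADK2,ADK3}.

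Section \ref{sec:terms} fixes terminology, and Section \ref{sec:previous} states the results we quote. Section \ref{sec:residues} develops a calculus of residues for cycles and cup products. In Section \ref{sec:isolation} we prove the Isolation Lemma, and in Section \ref{sec:small} we study classes that generate small ideals. Theorem A is proved in Section \ref{sec:rigidity}, and Theorem B in Section \ref{sec:few}.

\section{Terminology}\label{sec:terms}

\subsection{Graphs}

A \emph{graph} is a finite connected $1$-dimensional CW complex with no vertex of degree two and at least one essential vertex. Up to homeomorphism, this excludes only the point, the interval and the circle. We write $V$ for the set of essential vertices, $E$ for the set of open edges, and $d(v)$ for the degree of $v$. The edge containing a half-edge $h$ is $e(h)$.

For an edge $e$, let $\bar e\subseteq V$ be its set of essential endpoints. If $\bar e=\{v\}$, then $e$ is \emph{pendant} at $v$. Thus loops count as pendant edges. For $Z\subseteq V$, let $\ell(Z)$ be the number of pendant edges at vertices of $Z$. If $\bar e$ has two elements, we call it an \emph{adjacent pair}. In all notation we write $v$ for $\{v\}$.

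Let $W\subseteq V$, and let $c(W)$ be the number of components of the space $\Gamma-W$. Every edge lies in one of these components. An edge $e$ with $\bar e\subseteq W$ makes up a component by itself, which we call a \emph{trap} of $W$. Let $\tau(W)$ be the number of traps. Each remaining component contains an essential vertex, and is called a \emph{room} of $W$. An edge \emph{meets} $W$ if $\bar e\cap W\neq\emptyset$.

A vertex $v\in V$ is a \emph{cut vertex} if $c(v)\geq2$. A \emph{site} is a cut vertex or an adjacent pair. We will use two immediate facts.

\begin{enumerate}
\item[(G1)] For each edge $e$, the set $\bar e$ is a site. Each vertex of a site $W$ has two edges lying in different components of $\Gamma-W$.
\item[(G2)] Let $\Gamma$ be thick, let $|W|\leq2$, and let $w\in V-W$. Then there is an edge $g$ with $w\in\bar g$ and $\bar g\cap W=\emptyset$.
\end{enumerate}

\subsection{Rank and Size}

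All coefficients lie in a fixed field $\F$. We abbreviate $H^*=H^*(B_n\Gamma)$ and $H_*=H_*(B_n\Gamma)$, and treat these as dual vector spaces. For subspaces $X\subseteq H^*$ and $Q\subseteq H_*$, the \emph{rank of $X$ on $Q$} is the rank of the evaluation pairing. It equals the codimension in $Q$ of the subspace killed by $X$, and it is subadditive in both $X$ and $Q$. The \emph{size} of a class $a\in H^*$ is $\dim aH^*$.

Estimates such as $O(n^r)$ refer to $n\to\infty$ with the graphs fixed. A dimension which is $O(n^{-1})$ is zero for large $n$.

\section{Previous Results}\label{sec:previous}

Let $R=\F[E]$ be the polynomial ring on the edges. For $v\in V$, let $S(v)$ be the vector space whose basis consists of $1$, $v$, and the half-edges at $v$. The \emph{\Sw{} complex} is
\[
S=R\otimes\bigotimes_{v\in V}S(v),\qquad \partial h=e(h)-v\quad\text{for $h$ a half-edge at $v$},
\]
with $\partial$ extended $R$-linearly by the Leibniz rule. We write its basis elements as monomials in edges, vertices and half-edges, where half-edges anticommute. The \emph{weight} of a monomial is its number of letters, and its \emph{degree} is its number of half-edges. The \emph{reduced} subcomplex is obtained by replacing each $S(v)$ with the span of $1$ and the differences of half-edges.

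\begin{theorem}[The Cubical Model]\label{thm:model}
\emph{(\cite{Swiatkowski}; \cite[Section 4.2]{ADK1})}
The weight $n$ part of $S$ is the cellular chain complex of a cube complex which is a deformation retract of $U\mathcal{C}^n\Gamma$. The inclusion of the reduced subcomplex is a quasi-isomorphism.
\end{theorem}

Cup products are therefore dual to the usual cubical diagonal (compare \cite[Section 2.2]{AnGeneration}). It is multiplicative, with the Koszul signs, and satisfies
\begin{equation}\label{eq:diagonal}
\Delta e=e\otimes e,\qquad \Delta v=v\otimes v,\qquad \Delta h=h\otimes e(h)+v\otimes h .
\end{equation}

By Theorem \ref{thm:model}, $H^i=0$ for $i>|V|$. In the top degree we have the following case of the main theorem of \cite{ADK3}.

\begin{theorem}[Top Betti Number]\label{thm:betti}
As $n\to\infty$,
\[
\dim H^{|V|}(B_n\Gamma)\sim\frac{n^{|E|-1}}{(|E|-1)!}\prod_{v\in V}(d(v)-2).
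\]
\end{theorem}

\begin{theorem}[Whitney's Theorem]\label{thm:whitney}
\emph{(\cite{Whitney,Jung})}
Let $G$ and $G'$ be finite connected simple graphs with at least five vertices each, where vertices of degree two are allowed. Suppose a bijection between their edge sets has the property that two edges share a vertex if and only if their images do. Then it is induced by an isomorphism $G\to G'$.
\end{theorem}

\section{Residues and Cup Products}\label{sec:residues}

\subsection{Star Cycles}

For $W\subseteq V$, let $S^W\subseteq S$ be spanned by the monomials containing no vertex of $W$ and no half-edge at a vertex of $W$. It models configurations in $\Gamma-W$. Put $A^W=H_*(S^W)$ and $A=H_*(S)$. These are finitely generated $R$-modules, and $H_*$ is the weight $n$ part of $A$. Let $P_W$ be the image of $A^W$ in $A$.

Let $R_W$ be the polynomial ring on the components of $\Gamma-W$. Sending each edge to its component makes $R_W$ a quotient of $R$. A monomial of $S^W$ has a \emph{distribution}, namely the monomial $\nu\in R_W$ which counts its letters in each component. The monomials of distribution $\nu$ are the cells of a finite connected cube complex. Hence $A^W=\bigoplus_\nu A^W_\nu$, and the degree zero part of $A^W$ is $R_W$.

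For half-edges $h_1,h_2,h_3$ at $v$, with $e_i=e(h_i)$, the \emph{star cycle} is
\[
t(h_1,h_2,h_3)=e_1(h_2-h_3)+e_2(h_3-h_1)+e_3(h_1-h_2).
\]
For $U\subseteq V$, let $T_U\subseteq A$ be the submodule generated by all products of star cycles with one factor at each vertex of $U$. Put $T^i=\sum_{|U|=i}T_U$.

Let $L_v$ be the \Sw{} complex of a small star neighborhood of $v$. In each weight it is the chain complex of a connected $1$-complex. A \emph{local cycle} at $v$ is the image in $S$ of a $1$-cycle of $L_v$ of a single weight. An example is a star cycle times a monomial in the edges at $v$. Multiplication $\bigotimes_{v\in W}L_v\otimes S^W\to S$ is a chain map commuting with $\Delta$. So for local cycles $s_v$ and $b\in A^W$ we have, in homology,
\begin{equation}\label{eq:product}
\Delta\Big(\prod_{v\in W}s_v\cdot b\Big)=\prod_{v\in W}(s_v\otimes p_v+p_v\otimes s_v)\cdot\Delta b .
\end{equation}
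Here $p_v$ is a power of any edge at $v$, of the same weight as $s_v$.

\subsection{Residues}

Given $v\in V$, every chain can be written uniquely as
\[
z=z_1+vz_v+\sum_h hz_h ,
\]
where $h$ runs over the half-edges at $v$ and the coefficients lie in $S^v$. We call $\res_hz=z_h$ the \emph{residue} of $z$ at $h$. It anticommutes with $\partial$, so it defines $R$-linear maps $A^W\to A^{W\cup\{v\}}$ for $v\notin W$. If $z$ is a cycle, then
\begin{equation}\label{eq:cycle}
\partial z_v=\sum_hz_h,\qquad \partial z_1=-\sum_he(h)z_h .
\end{equation}

\begin{lemma}[Residue Formula]\label{lem:residue}
Let $h_1,h_2$ be half-edges at $v\notin W$.
\begin{enumerate}
\item For $z\in A^W$ we have $\big(e(h_2)-e(h_1)\big)z=\sum_ht(h_1,h_2,h)\res_hz$.
\item A class $z\in A$ lies in $P_v$ if and only if all its residues at $v$ vanish in $A^v$. All edges at $v$ act in the same way on $P_v$.
\end{enumerate}
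\end{lemma}

\begin{proof}
Write $e_i=e(h_i)$. Adding $\partial(h_1z_v)$ to a cycle $z$ turns it into
\[
z_0+\sum_h(h-h_1)z_h,\qquad\text{where }z_0=z_1+e_1z_v .
\]
By \eqref{eq:cycle}, $\partial z_0=\sum_h(e_1-e(h))z_h$. The chain $(h_1-h_2)z_0$ shows that $(e_1-e_2)z_0$ and $(h_1-h_2)\partial z_0$ differ by a boundary. So $(e_1-e_2)z$ is homologous to
\[
\sum_h\big[(e_1-e(h))(h_1-h_2)+(e_1-e_2)(h-h_1)\big]z_h=-\sum_ht(h_1,h_2,h)z_h .
\]
This is (1).

Classes in $P_v$ clearly have zero residues at $v$. Conversely, if $z_h=\partial w_h$ for all $h$, then adding $\partial\sum_hhw_h$ lets us assume that every $z_h$ is zero. Then $z$ is homologous to $z_0\in S^v$. The last assertion follows from (1).
\end{proof}

Let $I_v\subseteq H^*$ be the graded subspace of classes vanishing on $P_v$.

\begin{lemma}[Supports]\label{lem:supports}
\begin{enumerate}
\item We have $I_v\cdot I_v=0$.
\item The module $\bigcap_{v\notin W}P_v$ contains $T_W$, and $R$ acts on it through $R_W$. Its weight $n$ part has dimension $O(n^{c(W)-1})$.
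\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:residue}(2), $I_v$ is spanned by classes that factor through a residue at $v$. These have cocycle representatives supported on cells containing a half-edge at $v$. By \eqref{eq:diagonal}, no term in the diagonal of a cell has such a half-edge in both tensor factors. This proves (1).

Two edges in one component of $\Gamma-W$ are joined by a path through vertices outside $W$. So they act in the same way on the intersection in (2), which is therefore a finitely generated graded $R_W$-module.
\end{proof}

Let $F_W$ be the free $R_W$-module on the products $\prod_{v\in W}h_v$, where $h_v$ is a half-edge at $v$. Taking residues at all vertices of $W$ gives a map $\res_W$ from the degree $|W|$ part of $A$ to $F_W$. It kills $T_U$ whenever $U\neq W$ and $|U|=|W|$. Let $M_W\subseteq H^{|W|}$ be spanned by the coordinates of $\res_W$ in weight $n$. Then $M_W\subseteq I_v$ for $v\in W$, and $M_v=I_v\cap H^1$.

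Suppose $a\in M_W$ is the coordinate of $\nu\prod_vh_v$. Then \eqref{eq:diagonal} gives, for all $y\in H^*$ and $z\in H_*$,
\begin{equation}\label{eq:cap}
\langle ay,z\rangle=\pm\Big\langle y,\prod_{v\in W}e(h_v)\cdot z'\Big\rangle .
\end{equation}
Here $z'\in A^W_\nu$ is the $\nu$-component of the iterated residue of $z$ at the $h_v$.

For each site $W$ we fix a product $t_W=\prod_{v\in W}t_v$ of star cycles. By (G1), we may choose each $t_v$ so that its three half-edges do not all lie in one component of $\Gamma-W$. Then $\res_Wt_W\neq0$. Since $R_W$ is a domain, we obtain the following fact (compare \cite[Lemma 3.15]{ADK2}).
\begin{enumerate}
\item[(R)] The module $R_Wt_W$ is free of rank one over $R_W$, and $\res_W$ is injective on it.
\end{enumerate}

\subsection{Generation in Low Degrees}

Send each $1$-cell of $S$ to the segment of $\Gamma$ traversed by its moving particle. This defines the \emph{trace} from the degree one part of $A$ to $H_1(\Gamma)$. The trace kills star cycles and is unchanged by multiplication by edges. Let $\Xi\subseteq H^1$ be the pullback of $H^1(\Gamma)$.

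\begin{lemma}[Generation]\label{lem:generation}
For $i=1,2$, the following subspaces of $H_i$ meet $T^i$ in a subspace whose codimension is bounded independently of $n$:
\begin{enumerate}
\item all of $H_1$;
\item the subspace of $H_2$ killed by $H^1\cdot\Xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that a degree one class in $A^W_\nu$ of trace zero is an $R$-linear combination of star cycles at vertices outside $W$. A reduced $1$-cycle is a syzygy among linear forms $e(h)-e(h')$. The syzygies of a family of linear forms are generated by the constant syzygies and the Koszul syzygies. A Koszul syzygy is a star cycle if the two forms belong to one vertex, and a boundary otherwise. The constant syzygies are the cycles of $\Gamma-W$, in weight one. Modulo star cycles, $R$ acts through $R_W$, by Lemma \ref{lem:residue}(1). So modulo star cycles the degree one part of $A^W_\nu$ is a quotient of $\bigoplus_{C\mid\nu}H_1(C)$, and the trace embeds this sum in $H_1(\Gamma)$. The claim follows. The case $W=\emptyset$ gives (1).

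Let $\mathcal{K}$ be the submodule of degree two classes in $A$ each of whose residues is a combination of star cycles. By \eqref{eq:cap} and the claim, $\mathcal{K}$ contains every class of $H_2$ killed by $H^1\cdot\Xi$. By Lemma \ref{lem:residue}(1) and the connectedness of $\Gamma$, all edges act in the same way on $\mathcal{K}/(\mathcal{K}\cap T^2)$. This quotient is thus finitely generated over a polynomial ring in one variable, so it has bounded dimension in each weight.
\end{proof}

\subsection{Parked Classes}

Let $W$ be a site. By Lemma \ref{lem:residue}(2), all edges meeting $W$ act in the same way on $P_W$. Let $x$ be such an edge. For a monomial $\nu\in R_W$ of degree at most $n$, define
\[
P_W(\nu)=x^{\,n-\deg\nu}\cdot(\text{image of }A^W_\nu)\subseteq H_* .
\]
These classes have a prescribed number of particles moving in each room, while the others are parked next to $W$. Put $P_W[j]=P_W(\prod_CC^j)$, where $C$ runs over the rooms.

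The \emph{room degree} of a monomial is its total degree in the room variables. Let $M_W[j]\subseteq M_W$ be spanned by the coordinates of $\nu\prod_vh_v$ for which $\nu$ has room degree less than $j$. Note that $\dim M_W[j]=O(n^{\tau(W)-1})$.

\begin{lemma}[Parking]\label{lem:parking}
Let $W$ be a site, fix $j$, and let $n$ be large.
\begin{enumerate}
\item If each room has exponent in $\nu$ at most its exponent in $\nu'$, then $P_W(\nu)\subseteq P_W(\nu')$.
\item If $y$ vanishes on $P_W[j]$, then $M_W[j]\cdot y=0$. The elements of $M_W[j]$ have size bounded independently of $n$.
\item If $\Gamma$ is thick and $w\in V-W$, then $I_w$ does not vanish on $P_W[4]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a trap $g$ we have $A^W_{g\nu}=gA^W_\nu$. Each room $C$ contains an edge $e$ meeting $W$, and $eA^W_\nu\subseteq A^W_{C\nu}$. This gives (1).

The first assertion of (2) follows from (1) and \eqref{eq:cap}. It bounds the size by $\dim P_W[j]$, which is at most the dimension of one fixed space $A^W_\nu$.

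For (3), choose $g$ as in (G2) and put $Y=\bar g$. The class $x^{n-2|Y|}t_Y$ lies in $P_W[4]$. By (R), it is not killed by $M_Y\subseteq I_w$.
\end{proof}

\section{The Isolation Lemma}\label{sec:isolation}

From now on we consider two thick graphs $\Gamma$ and $\Gamma'$. For each site $W$ of either graph, fix finitely many generators of the $R$-module $A^W$, each with a single degree and distribution. Write the diagonal of each generator $b$ as a sum of homogeneous tensors. Since the complex for each distribution is connected, we can arrange that the only term whose first factor has degree zero is $(\text{point})\otimes b$.

\begin{convention}[Constants]\label{conv:constants}
Choose an integer $\kappa$ so that, for both graphs:
\begin{itemize}
\item $2|E|\leq\kappa$;
\item each of the above diagonals has at most $\kappa/3$ terms;
\item the codimensions in Lemma \ref{lem:generation} are at most $\kappa$;
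\item $\bigcap_{v\in V}P_v$ has dimension at most $\kappa$ in each weight.
\end{itemize}
The last is possible by Lemma \ref{lem:supports}(2). Put $K=10\kappa^2$ and $q=K^2+2$.
\end{convention}

We next build families of tori. Let $W$ be a site. For $v\in W$, choose edges $f_v,g_v$ at $v$ in different components of $\Gamma-W$. If $W=\{u\}$ or $W=\{u,v\}$, define sets of $K$ local cycles of weight $q$ by
\[
\Sigma_u=\{f_u^{\,i}g_u^{K^2-i}t_u\}_{0\leq i<K},\qquad
\Sigma_v=\{f_v^{Ki}g_v^{K^2-Ki}t_v\}_{0\leq i<K}.
\]
Let $Q_W\subseteq A$ be spanned by $\Sigma_u$ in the first case, and by the products $\Sigma_u\Sigma_v$ in the second.

The exponent vectors of $f_u/g_u$ and $f_v/g_v$ in $R_W$ are nonzero, and are either independent or equal up to sign. In both cases the $K^2$ products are distinct monomials of $R_W$ times $t_W$. So $\dim Q_W=K^{|W|}$, by (R). The point of the construction is that $K^2$ independent tori have been made from only $2K$ circles.

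\begin{definition}[Blocks]
A \emph{block} at $W$ is a subspace $\nu Q_W\subseteq H_*$, where $\nu\in R_W$ is a monomial of degree $n-q|W|$. A graded subspace $X\subseteq H^*$ \emph{sees} the block if its rank on the block exceeds $\kappa K^{|W|-1}$.
\end{definition}

A block shares basis vectors with at most $K^4$ other blocks at $W$. So any set of blocks at $W$ has a subset, comprising a fraction at least $1/(K^4+1)$ of it, whose sum is direct.

\begin{lemma}[Isolation Lemma]\label{lem:isolation}
Suppose $X$ sees the block $\nu Q_W$. Then every $y\in H^*$ with $Xy=0$ vanishes on $P_W(\nu)$.
\end{lemma}

\begin{proof}
We may assume that $X\subseteq H^{|W|}$ and that $y$ is homogeneous. Suppose $y$ does not vanish on $P_W(\nu)$. Then $\langle y,x^{q|W|}b\rangle\neq0$ for some $b\in A^W_\nu$ which is a monomial times one of the chosen generators. So $\Delta b=\sum_ib_i'\otimes b_i''$ has at most $\kappa/3$ terms.

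Let $W=\{u,v\}$, and let $D$ be the span of the classes
\[
s_up_vb_i',\qquad p_us_vb_i',\qquad p_up_vb_i'\qquad(s_u\in\Sigma_u,\ s_v\in\Sigma_v).
\]
Then $\dim D\leq(2K+1)\kappa/3\leq\kappa K$. Suppose that $a\in X$ vanishes on $D$. Since $a$ has degree two, only one term survives when we evaluate $ay$ using \eqref{eq:product}:
\[
0=\langle ay,s_us_vb\rangle=\pm\langle a,\nu s_us_v\rangle\,\langle y,x^{2q}b\rangle .
\]
Thus $a$ vanishes on the block. So the rank of $X$ on the block is at most $\kappa K$, a contradiction.

If $W=\{u\}$, the same argument applies with $D$ spanned by the classes $p_ub_i'$.
\end{proof}

\section{Classes of Small Size}\label{sec:small}

In this section $\Gamma$ is thick, $i\in\{1,2\}$, and $|V|>i$. For $U\subseteq V$, let $\rr_U\subseteq R$ be the ideal generated by the edges that lie in rooms of $U$. Define
\[
N^i_J=\sum_{|U|=i}\rr_U^JT_U\ \subseteq\ T^i .
\]
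This module is spanned by the tori which have at least $J$ stationary particles in rooms. We first show that classes of small size vanish on it.

\begin{lemma}[Small Size]\label{lem:size}
If $a\in H^i$ has size at most $\rho$, and $J\geq(\rho+5)|E|$, then $a$ vanishes on the weight $n$ part of $N^i_J$.
\end{lemma}

\begin{proof}
Suppose that $\langle a,\mu t\rangle\neq0$, where $t$ is a product of star cycles on $U$ and $\mu\in R_U$ is a monomial of room degree at least $J$. Then some room $C$ has exponent $r\geq\rho+5$ in $\mu$. Write $\mu=\mu_0C^r$, and lift $\mu_0$ to $R$.

By (G2), there is an edge $g$ with $Y=\bar g\subseteq C$. Let $f$ be another edge meeting $Y$. Put $r'=r-2|Y|$, and consider the tori
\[
z_l=\mu_0\,g^lf^{r'-l}\,t\,t_Y\qquad(0\leq l\leq r').
\]
Let $y\in M_Y$, so that $y$ kills $T_{U'}$ for all $U'\neq Y$. All edges meeting $Y$ lie in $C$. So \eqref{eq:product} gives
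\[
\langle ay,z_l\rangle=\pm\langle a,\mu t\rangle\,\langle y,\mu_1g^lf^{r'-l}t_Y\rangle,
\]
where $\mu_1$ is a monomial independent of $l$. Since $g$ is a trap of $Y$, the monomials $\mu_1g^lf^{r'-l}$ are distinct in $R_Y$. By (R), it follows that $\dim aM_Y\geq r'+1>\rho$, a contradiction.
\end{proof}

The next lemma says that residues at sites detect almost all of $T^i/N^i_J$.

\begin{lemma}[Localization]\label{lem:localization}
Fix $J$ and $Z\subseteq V$. Let $\mathcal{L}\subseteq T^i$ be the submodule of classes $z$ such that
\begin{enumerate}
\item $z\in P_v$ for every cut vertex $v\notin Z$; and
\item if $i=2$, then $\res_Wz\in\rr_W^JF_W$ for every adjacent pair $W$.
\end{enumerate}
Then the weight $n$ part of $(\mathcal{L}+N^i_J)/N^i_J$ has dimension $O(n^{\ell(Z)-1})$.
\end{lemma}

\begin{proof}
Let $\mathfrak{p}\subseteq R$ be a prime in the support of this module. It suffices to show that $\mathfrak{p}$ contains every edge other than the pendant edges at $Z$. Since $T^i/N^i_J$ is a quotient of $\bigoplus_UT_U/\rr_U^JT_U$, there is a set $U$ of size $i$ with $\rr_U\subseteq\mathfrak{p}$.

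Suppose that some non-pendant edge $g$ is not in $\mathfrak{p}$. Then $g$ is a trap of $U$, so $i=2$ and $U=\bar g=\{u,v\}$. As $|V|\geq3$, we may assume that $v$ has an edge $f\in\rr_U$. Take $z\in\mathcal{L}$, and write $z=\sum_{U'}z_{U'}$ with $z_{U'}\in T_{U'}$. For $U'\neq U$ we have $g\in\rr_{U'}$, so $g^Jz_{U'}\in N^2_J$. Also,
\[
\res_Uz_U=\res_Uz\in\rr_U^JF_U .
\]
There are two cases.

\emph{Case 1: $u$ has an edge $f'\in\rr_U$.} Apply Lemma \ref{lem:residue}(1) at $v$ and then at $u$. This writes $(g-f)(g-f')z_U$ as a combination of products of star cycles on $U$, whose coefficients are, up to sign, coordinates of $\res_Uz_U$. Hence $(g-f)(g-f')z_U\in\rr_U^JT_U$.

\emph{Case 2: every edge at $u$ is a trap of $U$.} Embed $R_U$ in $R$ by choosing one edge in each component. As $R$ acts on $T_U$ through $R_U$, we can represent $z_U$ by a combination of products of star cycles with coefficients in this subring. For a half-edge $h$ at $v$, the residue of this chain at $h$ is a combination $\sum_l\phi_lt_l$ of star cycles $t_l$ at $u$. By Lemma \ref{lem:residue}(1), $(g-f)z_U$ is a sum over $h$ of a star cycle at $v$ times this residue. Its class is unchanged if we replace each $\phi_l$ by its image in $R_U$.

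After that replacement, $\sum_l\phi_lt_l$ is the $h$-component of $\res_Uz_U$. So it has no terms of room degree less than $J$. The $t_l$ have room degree zero, so deleting all terms of room degree less than $J$ from the $\phi_l$ does not change this chain. Hence $(g-f)z_U\in\rr_U^JT_U$.

Thus $g^J(g-f)(g-f')$ in Case 1, or $g^J(g-f)$ in Case 2, multiplies $\mathcal{L}$ into $N^2_J$. Neither element lies in $\mathfrak{p}$, a contradiction. So $\mathfrak{p}$ contains every non-pendant edge.

Finally, let $g$ be pendant at $v\notin Z$. Then $v$ is a cut vertex, and it has a non-pendant edge $f$. By (1) and Lemma \ref{lem:residue}(2), $g-f$ kills $\mathcal{L}$. So $g-f\in\mathfrak{p}$, and therefore $g\in\mathfrak{p}$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

Fix thick graphs $\Gamma$ and $\Gamma'$, and suppose we are given an isomorphism of graded algebras $H^*(B_n\Gamma)\cong H^*(B_n\Gamma')$. We use it to identify the two algebras, and also their duals. Primes mark objects defined from $\Gamma'$. We assume throughout that $n$ is large in terms of $\Gamma$ and $\Gamma'$. No constant will depend on $n$ or on the isomorphism. Every statement below also holds with the two graphs exchanged.

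By Theorem \ref{thm:betti},
\begin{equation}\label{eq:numerics}
|V|=|V'|,\qquad|E|=|E'|,\qquad\prod_{v\in V}(d(v)-2)=\prod_{v'\in V'}(d(v')-2).
\end{equation}
If $|V|=1$, these numbers determine the graph. So assume that $|V|\geq2$, and put $j_0=q|V|$.

The following lemma carries information from $\Gamma$ to $\Gamma'$.

\begin{lemma}[Corner Families]\label{lem:corner}
For each $j$ there are constants $J$ and $\epsilon>0$ with the following property. Let $W$ be a site of $\Gamma$ with $\tau(W)\geq1$ and $|W|<|V|$. Then there is a direct sum $\mathcal{S}$ of $D\geq\epsilon n^{\tau(W)-1}$ blocks $\nu Q_W$, in each of which every room has exponent exactly $j$ in $\nu$, such that
\[
\mathcal{S}\cap(N^{|W|}_J)'=0 .
\]
\end{lemma}

\begin{proof}
The number of such monomials $\nu$ has order $n^{\tau(W)-1}$, and a fixed proportion of the corresponding blocks have a direct sum $\mathcal{S}$. Put $j'=j|E|+2q+1$. By (R), no nonzero element of $\mathcal{S}$ is killed by $M_W[j']$. By Lemma \ref{lem:parking}(2), the elements of $M_W[j']$ have bounded size. Size is a property of the ring, so Lemma \ref{lem:size}, applied to $\Gamma'$, provides $J$ such that $M_W[j']$ kills $(N^{|W|}_J)'$.
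\end{proof}

\subsection{Cut Vertices}

\begin{proposition}[Matching Cut Vertices]\label{prop:cut}
There is a bijection $\pi$ from the cut vertices of $\Gamma$ to those of $\Gamma'$ such that:
\begin{enumerate}
\item if $W$ is an adjacent pair and $v\notin W$ is a cut vertex, then $I'_{\pi v}$ does not vanish on $P_W[j_0]$;
\item $\pi$ preserves $c$, $d$ and $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V_c$ be the set of cut vertices. For $w\in V_c$, choose an edge $e_w$ at $w$. For a monomial $\mu\in R$ of degree $n-q|V_c|$ and $v\in V_c$, consider the block
\[
Q_v(\mu)=\mu\prod_{w\in V_c-\{v\}}e_w^{\,q}\cdot Q_v .
\]
It has dimension $K>\kappa^2+\kappa$, while $\bigcap_{v'}P'_{v'}$ has dimension at most $\kappa$ in weight $n$. So some $M'_{v'}$ sees it. The vertex $v'$ is a cut vertex, since otherwise $\dim M'_{v'}\leq d(v')\leq\kappa$.

We have $M'_{v'}I'_{v'}=0$ by Lemma \ref{lem:supports}. By the Isolation Lemma, $I'_{v'}$ therefore vanishes on $P_v(\nu)$, where $\nu$ is the image of $\mu\prod_{w\neq v}e_w^q$ in $R_v$. For every $w\in V_c-\{v\}$ and every local cycle $s$ at $w$ of weight $q$, this space contains
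\begin{equation}\label{eq:other}
\mu\prod_{u\in V_c-\{w\}}e_u^{\,q}\cdot s .
\end{equation}
In particular, it contains $Q_w(\mu)$. So each $M'_{v'}$ sees at most one of the blocks $Q_v(\mu)$, and $|V_c|\leq|V'_c|$. By symmetry, equality holds. Hence ``$M'_{v'}$ sees $Q_v(\mu)$'' defines a bijection $\pi_\mu\colon v\mapsto v'$.

Now replace one edge in $\mu$ by another edge which shares a vertex $w\in V$ with it. The blocks $Q_v(\mu)$ with $v\neq w$ do not change. Two bijections that agree on all but one element are equal, so $\pi_\mu$ does not change either. Such moves connect all the monomials $\mu$. Thus $\pi=\pi_\mu$ is independent of $\mu$.

For (1), let $\mu$ be a power of an edge meeting $W$. Then $Q_v(\mu)\subseteq P_W[j_0]$, and $M'_{\pi v}$ sees this block.

For (2), fix $v\in V_c$. Put $\mu_v=e_v^{q-2}\prod_{w\neq v}e_w^q$, the product being over cut vertices. By \eqref{eq:other}, the weight $n$ part of $\mu_vT_v$ is killed by $M'_{w'}$ for every cut vertex $w'\neq\pi v$. So its dimension is at most $\dim M'_{\pi v}+\kappa^2+\kappa$. We compare the two sides of this inequality.

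Let $h_1,h_2$ be half-edges at $v$ in different components of $\Gamma-v$. The $d(v)-2$ star cycles $t(h_1,h_2,h)$ have $R_v$-independent images under $\res_v$. On the other hand, \eqref{eq:cycle} imposes two independent linear conditions on the image of $\res_v$, so this image has rank exactly $d(v)-2$. Hence the weight $n$ part of $\mu_vT_v$ has dimension at least $(1+o(1))\dim M_v$, and
\[
\dim M_v\sim(d(v)-2)\frac{n^{c(v)-1}}{(c(v)-1)!}.
\]
The same formula holds for $M'_{\pi v}$. It follows that $(c(v),d(v))\leq(c(\pi v),d(\pi v))$ in the lexicographic order.

Next suppose that $\ell(v)=\tau(v)\geq1$. Take $\mathcal{S}$ from Lemma \ref{lem:corner}, with $W=\{v\}$ and $j=j_0$. Each of its blocks has the form $Q_v(\mu)$, so $\mathcal{S}\subseteq P'_{w'}$ for every cut vertex $w'\neq\pi v$. Apply Lemmas \ref{lem:generation} and \ref{lem:localization} to $\Gamma'$, with $Z=\{\pi v\}$. They give
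\[
DK-\kappa\leq\dim\big(\mathcal{S}\cap(T^1)'\big)=O(n^{\ell(\pi v)-1}).
\]
Hence $\ell(v)\leq\ell(\pi v)$.

We have shown that $\pi$ weakly increases both $(c,d)$ and $\ell$. By symmetry, some bijection in the opposite direction does the same. The sets are finite, so equality holds throughout.
\end{proof}

\subsection{Adjacent Pairs}

In this subsection we assume that $|V|\geq3$. The next result is the main step of the proof.

\begin{proposition}[Corners Go to Corners]\label{prop:corners}
For each $j\geq j_0$ there is a constant $J\geq j$ such that, for large $n$, the following holds. For every adjacent pair $W$ of $\Gamma$ there is an adjacent pair $W'$ of $\Gamma'$ with
\[
P_W[j]\subseteq P'_{W'}[J]\qquad\text{and}\qquad\tau(W)\leq\tau(W').
\]
\end{proposition}

\begin{proof}
Take $J\geq j$, $\mathcal{S}$ and $D$ from Lemma \ref{lem:corner}, so that $\dim\mathcal{S}=DK^2$. For each block $\nu Q_W$ of $\mathcal{S}$ we have $P_W(\nu)=P_W[j]$.

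Suppose that $M'_{W'}[J]$ sees one of these blocks, for some adjacent pair $W'$ with $\tau(W')\geq\tau(W)$. A class vanishing on $P'_{W'}[J]$ annihilates $M'_{W'}[J]$, by Lemma \ref{lem:parking}(2). By the Isolation Lemma, it then vanishes on $P_W[j]$. This gives the desired inclusion. So assume that there is no such $W'$.

Let $Z=\pi(W\cap V_c)$. We bound the ranks of three kinds of subspaces on $\mathcal{S}$.

\begin{enumerate}
\item[(a)] \emph{The subspace $H^1\cdot\Xi'$.} Let $\xi\in\Xi'$ and $y\in H^1$. By \eqref{eq:product}, for fixed $\xi$ the restriction of $y\xi$ to a block depends only on the values of $y$ on $2K$ classes. As $\dim\Xi'\leq\kappa$, the rank on $\mathcal{S}$ is at most $2\kappa KD$.

\item[(b)] \emph{The subspace $I'_{w'}$, for a cut vertex $w'\notin Z$.} If it saw a block of $\mathcal{S}$, then it would vanish on $P_W[j]$, by the Isolation Lemma and Lemma \ref{lem:supports}(1). This contradicts Proposition \ref{prop:cut}(1). So its rank on $\mathcal{S}$ is at most $\kappa KD$.

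\item[(c)] \emph{The subspace $M'_{W'}[J]$, for an adjacent pair $W'$.} If $\tau(W')\geq\tau(W)$, its rank on $\mathcal{S}$ is at most $\kappa KD$, by assumption. Otherwise its dimension is $O(n^{\tau(W)-2})=o(D)$.
\end{enumerate}

There are at most $\kappa$ subspaces of each of the kinds (b) and (c). Let $\mathcal{S}_0\subseteq\mathcal{S}$ be the subspace killed by all the subspaces listed. By Lemma \ref{lem:generation}(2),
\[
\dim\big(\mathcal{S}_0\cap(T^2)'\big)\geq DK^2-2\kappa KD-2\kappa^2KD-\kappa-o(D)\geq\tfrac12DK^2-o(D).
\]
But $\mathcal{S}_0\cap(T^2)'$ lies in the module $\mathcal{L}$ of Lemma \ref{lem:localization} for $\Gamma'$, and it meets $(N^2_J)'$ trivially. So its dimension is $O(n^{\ell(Z)-1})$. By Proposition \ref{prop:cut}(2), $\ell(Z)=\ell(W)<\tau(W)$. The dimension is therefore $o(D)$, a contradiction.
\end{proof}

Apply Proposition \ref{prop:corners} with $j=j_0$. We obtain a constant $j_1$ and a map $\alpha$ from the adjacent pairs of $\Gamma$ to those of $\Gamma'$, with
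\begin{equation}\label{eq:alpha}
P_W[j_0]\subseteq P'_{\alpha W}[j_1].
\end{equation}

\begin{proposition}[Matching Adjacent Pairs]\label{prop:pairs}
The map $\alpha$ is a bijection, and:
\begin{enumerate}
\item $\tau(\alpha W)=\tau(W)$;
\item for a cut vertex $v$, we have $v\in W$ if and only if $\pi v\in\alpha W$;
\item $W_1\cap W_2=\emptyset$ if and only if $\alpha W_1\cap\alpha W_2=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:corners} in the opposite direction, with $j=j_1$, to get a map $\beta$. Then $P_W[j_0]\subseteq P_{\beta\alpha W}$, so $I_w$ vanishes on $P_W[j_0]$ for both vertices $w\in\beta\alpha W$. By Lemma \ref{lem:parking}(3), $\beta\alpha W=W$. Hence $\alpha$ is injective. By symmetry the two graphs have equally many adjacent pairs, so $\alpha$ is bijective. Both $\alpha$ and $\beta$ weakly increase $\tau$, which gives (1).

If $v\notin W$, then $I'_{\pi v}$ does not vanish on $P'_{\alpha W}$, by Proposition \ref{prop:cut}(1) and \eqref{eq:alpha}. So $\pi v\notin\alpha W$. Thus $(\pi,\alpha)$ injects the non-incident pairs $(v,W)$ of $\Gamma$ into those of $\Gamma'$. By symmetry these two sets have the same size, and (2) follows.

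By the same counting argument, it suffices to prove one implication in (3). We first establish the following.

\smallskip
\emph{Claim. Let $W=\{u,v\}$ and $W'=\alpha W$. Then $I_v$ sees all but $O(n^{c(W')-2})$ of the blocks at $W'$.}
\smallskip

Call a block $\nu Q'_{W'}$ \emph{deep} if every room has exponent at least $j_1$ in $\nu$. Only $O(n^{c(W')-2})$ blocks are not deep. If $I_w$ sees a deep block, then the Isolation Lemma and \eqref{eq:alpha} show that $I_w$ vanishes on $P_W[j_0]$. So $w\in W$, by Lemma \ref{lem:parking}(3).

Consider a direct sum of $D$ deep blocks, none of which is seen by $I_v$. None of them is seen by any $I_w$ with $w\neq u$. So the sum has a subspace of dimension at least $D(K^2-\kappa^2K)$ inside $\bigcap_{w\neq u}P_w$. By Lemma \ref{lem:supports}(2), $D=O(n^{c(u)-1})$. The same bound therefore holds for the total number of deep blocks not seen by $I_v$.

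It remains to check that $c(u)<c(W')$. If $u$ is not a cut vertex, then $c(u)=1$, and this is clear from (G1). If it is, then $\pi u\in W'$ by (2), and $c(u)=c(\pi u)$. By (G1), deleting the second vertex of $W'$ disconnects a component of $\Gamma'-\pi u$. The claim follows.

Now suppose that $W_1'=\alpha W_1$ and $W_2'=\alpha W_2$ are disjoint, but that some vertex $v$ lies in $W_1\cap W_2$. Choose edges $g_i$ with $\bar g_i=W_i'$. For a monomial $\mu\in R'$ of degree $n-4q$, consider the two blocks
\[
\mu\,g_2^{2q}\,Q'_{W_1'}\qquad\text{and}\qquad\mu\,g_1^{2q}\,Q'_{W_2'} .
\]
Each block at $W_i'$ arises from $O(n^{|E'|-c(W_i')})$ monomials $\mu$. So, by the claim, $I_v$ sees both blocks for all but $O(n^{|E'|-2})$ choices of $\mu$. The number of choices has order $n^{|E'|-1}$, so we may fix $\mu$ for which it sees both.

By the Isolation Lemma applied to the first block, $I_v$ vanishes on $P'_{W_1'}(\mu g_2^{2q})$. All edges meeting $W_2'$ lie in the same component of $\Gamma'-W_1'$ as $g_2$, so this space contains the second block. This is a contradiction.
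\end{proof}

\subsection{Reconstructing the Graph}

\begin{theorem}[Cohomological Rigidity]\label{thm:rigidity}
For every thick graph $\Gamma$ and field $\F$ there is an integer $N$ with the following property. If $n\geq N$, if $\Gamma'$ is thick, and if $H^*(B_n\Gamma;\F)\cong H^*(B_n\Gamma';\F)$ as graded algebras, then $\Gamma$ and $\Gamma'$ are homeomorphic.
\end{theorem}

\begin{proof}
We first reduce to finitely many $\Gamma'$. Put $m=|V|$, and let $n\geq2m+2$. Suppose that $|V'|>m$, and choose a set $U$ of $m+1$ essential vertices spanning a connected subgraph of $\Gamma'$. Each vertex of $U$ has edges in two components of $\Gamma'-U$. As in (R), some product of star cycles on $U$ has nonzero residue, and so do its multiples by monomials. Then $H^{m+1}(B_n\Gamma')\neq0$, which is impossible. So $|V'|\leq m$.

The same construction with $U=V'$ shows that
\[
\dim H^*(B_n\Gamma')\geq\binom{n-2m+|E'|-1}{|E'|-1}.
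\]
Since $\dim H^*(B_n\Gamma)=O(n^{|E|-1})$, we get $|E'|\leq|E|$ once $n$ is large in terms of $\Gamma$ alone. This leaves finitely many graphs $\Gamma'$. We may therefore fix $\Gamma'$ and use the results of this section.

The case $m=1$ was settled by \eqref{eq:numerics}. If $m=2$, then by thickness both essential vertices have pendant edges, and so are cut vertices. The bijection $\pi$ preserves $d$ and $\ell$, and $|E|=|E'|$. These data determine the number of edges joining the two vertices, and then the number of loops at each.

Let $m\geq3$. Form a simple graph $G$ with vertex set $V$, whose edges are the adjacent pairs. Then attach to each cut vertex one new edge, leading to a new vertex. Form $G'$ in the same way. By Proposition \ref{prop:pairs}, $\alpha$ and $\pi$ together give a bijection of edges satisfying the hypothesis of Theorem \ref{thm:whitney}.

Suppose that $G$, and hence $G'$, has at least five vertices. Then this bijection is induced by an isomorphism $G\to G'$. It takes new edges to new edges, so it restricts to a bijection $V\to V'$ which extends $\pi$ and induces $\alpha$. An adjacent pair $W$ is joined by $\tau(W)-\ell(W)$ edges of $\Gamma$, and this number is preserved. The number of pendant edges at each vertex is preserved too. A vertex with pendant edges is a cut vertex, so its degree is preserved, and hence so is its number of loops. Thus $\Gamma\cong\Gamma'$.

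If $m=3$, thickness makes every essential vertex a cut vertex, so $G$ has six vertices. The only remaining case is that $m=4$ and there are no cut vertices. Then both graphs are $K_4$ with multiple edges. The map $\alpha$ preserves multiplicities and the three pairs of opposite edges.

The symmetries of $K_4$ can switch any two of these pairs at once. So either $\Gamma\cong\Gamma'$, or $\Gamma'$ arises from $\Gamma$ by switching the multiplicities in one pair. Let $2x,2y,2z$ be the differences of the multiplicities in the three pairs, and put $s=|E|/2-2>0$. With suitable signs, the four numbers $d(v)-2$ are
\[
s+x+y+z,\qquad s+x-y-z,\qquad s-x+y-z,\qquad s-x-y+z .
\]
Their product is $8sxyz$ plus a polynomial in $s^2,x^2,y^2,z^2$. Switching one pair changes the sign of $xyz$, so \eqref{eq:numerics} forces $xyz=0$. Then some pair has equal multiplicities, and again $\Gamma\cong\Gamma'$.
\end{proof}

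\section{Fewer Strands}\label{sec:few}

We end by showing that the number of strands matters. For $m\geq3$ and positive integers $\ell_1,\dots,\ell_m$, let $\Gamma(\ell_1,\dots,\ell_m)$ be a cycle of length $m$ with $\ell_i$ leaves attached at its $i$th vertex. It is simple and has no vertex of degree two.

\begin{theorem}[Too Few Strands]\label{thm:few}
\begin{enumerate}
\item For $n\leq5$, the algebra $H^*(B_n\Gamma(\ell_1,\dots,\ell_m);\F)$ does not depend on the order of the $\ell_i$. In particular, it does not distinguish $\Gamma(1,1,2,2)$ from $\Gamma(1,2,1,2)$.
\item For $n\geq2$, the wedge of $n$ circles has the same $n$-strand braid group as the wedge of one circle with $n$ intervals, each attached at an endpoint.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Orient the cycle, and let $a,b$ be the two cycle edges at a vertex $v$. The reduced form of $L_v$ is a two-term complex of free graded $\F[a,b]$-modules. Its $H_0$ is $\F[a,b]/(a-b)$. Its $H_1$ is a kernel of a map of free modules, and so is free, because $\F[a,b]$ has global dimension two. Let $Y_v$ be the span of a homogeneous basis of $H_1$, chosen to depend only on the number of leaves at $v$. The elements of this basis are local cycles of weight at least two.

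The inclusion of $Y_v\otimes\F[a,b]$, together with the Koszul complex on $a-b$, is then a quasi-isomorphism of complexes of free modules. Tensor these inclusions over the polynomial ring on the cycle edges. We find that $S$ is quasi-isomorphic to a direct sum, over $U\subseteq V$, of $\bigotimes_{v\in U}Y_v$ tensored with the Koszul complex of the vertices outside $U$.

The summand with $U=\emptyset$ has one homology class in each of degrees $0$ and $1$, in each positive weight. For $U\neq\emptyset$, the Koszul complex resolves the polynomial ring on the $|U|$ arcs into which $U$ cuts the cycle. That summand has homology only in degree $|U|$, and in weights at least $2|U|$.

For $n\leq5$, the homology therefore vanishes above degree two. The space $H_1$ has a basis consisting of one circle class and the weight $n$ classes $s_vx^i$, where $s_v$ runs over the bases of the $Y_v$. The space $H_2$ has a basis consisting of the weight $n$ classes $s_us_vx_1^ix_2^j$, for all pairs of distinct vertices $\{u,v\}$. By \eqref{eq:product}, the component in $H_1\otimes H_1$ of the diagonal of this last class is
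\[
\pm\big(s_ux^{k}\otimes s_vx^{l}-s_vx^{l}\otimes s_ux^{k}\big),
\]
with $k$ and $l$ determined by the weights. Nothing in this description depends on the order of the vertices around the cycle.

(2) If $\Gamma$ has one essential vertex $v$, then its cubical model is $1$-dimensional, so $B_n\Gamma$ is free. Counting generators of the reduced complex gives the Euler characteristic
\[
\binom{n+|E|-1}{n}-(d(v)-1)\binom{n+|E|-2}{n-1}.
\]
The two graphs have $(|E|,d(v))=(n,2n)$ and $(n+1,n+2)$. In both cases the Euler characteristic is $(1-n)\binom{2n-1}{n}$.
\end{proof}

So the integer $N$ of Theorem \ref{thm:rigidity} cannot be chosen independently of $\Gamma$, although the examples showing this have only one essential vertex. Thickness entered our arguments mainly through (G2), which provides an edge on which to trap particles in every room. We do not know the answer to either of the following.

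\begin{question}
Does Theorem \ref{thm:rigidity} hold for graphs that are not thick? Can one take $N=6$ for graphs with at least two essential vertices?
\end{question}

\end{document}
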